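\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\snr}{\textnormal{SNR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\KL}{\mathcal{D}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\mA}{\mathrm{A}}
\newcommand{\mD}{\mathrm{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Asymptotic Capacity and Exact Pre-Log of the SSFM Model of Optical Fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The split-step Fourier method (SSFM) model of optical fiber, with $n$ time samples and $K$ segments in distance, is studied at high signal-to-noise ratio ($\snr$). It is proved that the capacity of the lossless model equals $\frac12\log_2\snr-\frac12+o(1)$, uniformly over $K\ge\snr^{1/\delta}$, for every $\delta<2$. This determines the asymptotic capacity of the continuous-space model. Previously this rate was known only as a lower bound, for $\delta\le 3/2$, and the best upper bound was $\log_2(1+\snr)$. The capacity with frequency-dependent loss is found to the same accuracy for $\delta<1$.

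The pre-log of the lossless model with $K=\lceil\snr^{1/\delta}\rceil$ is then determined for every $\delta>0$. It is $1/2$ for $\delta\le2$, it is $1/\delta$ for $2\le\delta\le n+1$, and it is $(\delta+n-1)/(2n\delta)$ for $\delta\ge n+1$. This exceeds the known lower bound for all $\delta>3/2$.
\end{abstract}

\begin{IEEEkeywords}
Optical fiber, channel capacity, split-step Fourier method, Fisher information, normal form.
\end{IEEEkeywords}

\section{Introduction}

Kerr nonlinearity, chromatic dispersion and amplifier noise act together along an optical fiber, and their interaction makes the capacity hard to compute. A standard finite-dimensional description is the split-step Fourier method (SSFM), in which a block of $n$ time samples passes through $K$ short segments. Its capacity per sample is denoted by $\mathcal C(\snr,K)$.

Without dispersion the samples decouple and the phase is lost at high power. The capacity then behaves as $\frac12\log_2\snr-\frac12$ \cite{turitsyn,YK}, as in the non-coherent phase noise channel \cite{lapidoth}. With dispersion, Kramer, Yousefi and Kschischang \cite{KYK,YKK} proved that
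\begin{equation}\label{eq:awgn}
\mathcal C(\snr,K)\le\log_2(1+\snr).
\end{equation}
We know of no better upper bound when $K$ grows with $\snr$. For fixed $K$, Yousefi \cite{Y16} finds the pre-log $1/(2n)$ in the lossless case. For a variant of the model, Keykhosravi, Agrell and Durisi \cite{KAD} give a lower bound that saturates at $\frac12\log_2K+O(1)$.

The closest work is that of Sefidgaran and Yousefi \cite{SY}. By their Theorem~1, the rate $\frac12\log_2\snr-\frac12+o(1)$ is achievable in the lossless model when $K\to\infty$ first, and also when $K=\snr^{1/\delta}$ with $\delta\le3/2$. For general $\delta$ they bound the pre-log from below by
\begin{equation}\label{eq:old}
\Pi_0(\delta)=
\begin{cases}
1/2,&0<\delta\le3/2,\\
(3-\delta)/(2\delta),&3/2\le\delta\le2,\\
1/(2\delta),&\delta\ge2.
\end{cases}
\end{equation}
Their simulations suggest that the first bound is tight, but a factor of two separates it from \eqref{eq:awgn}.

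This paper makes three contributions.

\textit{a)} We prove a matching converse. The capacity of the continuous-space model equals the lower bound of \cite{SY} up to $o(1)$, with or without loss.

\textit{b)} In the lossless model we prove the same equality whenever $K\ge\snr^{1/\delta}$ with $\delta<2$. The number $2$ cannot be increased.

\textit{c)} We find the exact pre-log of the lossless model for every $\delta>0$. It is larger than \eqref{eq:old} for all $\delta>3/2$, and at least twice as large for $\delta\ge2$.

The converses start from the observation of \cite{KYK} that the deterministic steps preserve entropy, and they use the duality bound of \cite{LM}. Only $O(\log\snr)$ entropy can be produced along the fiber, so the Fisher information is small at most distances. We convert this into smoothness in the phases by steering perturbations along the signal path, in the spirit of Bismut \cite{bismut}. The amplitudes are controlled by a Birkhoff-type normal form. For normal forms of deterministic splitting methods under a non-resonance condition on the step size, see \cite{FGP}. No result of \cite{SY,Y16,KAD} is used in the proofs.

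Sections~\ref{sec:not} and \ref{sec:model} fix the notation and the model, and Section~\ref{sec:main} states the two theorems. Section~\ref{sec:outline} deduces them from lemmas, which are proved in Section~\ref{sec:proofs}. Section~\ref{sec:conc} concludes, and the Appendix collects three elementary facts.

\section{Notation}\label{sec:not}

We write $j=\sqrt{-1}$ and $P=\snr$. Logarithms without a base are natural, and entropy $h$, mutual information $I$ and relative entropy $\KL$ are in nats. For $x\in\mathbb C^n$, $\norm x$ is the Euclidean norm and $|x|$ is the vector of moduli. Distances to sets are in the maximum norm. The standard basis is $e_1,\dots,e_n$, and $\dagger$ is the conjugate transpose. Gradients are taken in $\mathbb C^n\cong\mathbb R^{2n}$. The $L^1$ norm of a function is $\norm\cdot_1$, and the $L^p$ norm of a random variable is $\norm\cdot_{L^p}$. A standard Wiener process $W$ in $\mathbb C^n$ has independent circularly symmetric entries with $\E|W_\ell(z)|^2=z$.

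Throughout, $\delta>0$ is fixed, $K\ge P^{1/\delta}$ and $P\to\infty$. Constants $C,c>0$ may depend on $n$, $\delta$ and the fiber parameters, but not on $P$, $K$ or the input. We write $a\asymp b$ if $cb\le a\le Cb$. We write $a\lesssim b$, or $a=\tilde O(b)$, if $|a|\le C(\log P)^Cb$. A quantity is \emph{negligible} if it is $O(P^{-c})$. An event is \emph{overwhelming} if its complement has probability $O(P^{-10})$. Finally,
\[
\eps=1/K,\qquad R=\sqrt P\,\log P.
\]

\section{Split-step Fourier model}\label{sec:model}

\subsection{Discrete-time SSFM model}

We use the model of \cite[Sec.~III-B]{SY}, which comes from \cite{Y16}. Distance is measured in units of the fiber length $\mathcal L$, and power in units of the total noise power. The rescaled nonlinearity parameter is denoted by $\gamma$. Each of the $K$ segments consists of two steps.

\textit{a) Nonlinear step:} With a fresh standard Wiener process $W$, the vector $v$ is mapped to
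\begin{equation}\label{eq:step}
U_\ell=\bigl(v_\ell+W_\ell(\eps)\bigr)\exp\Bigl(j\gamma\int_0^\eps|v_\ell+W_\ell(s)|^2\der s\Bigr).
\end{equation}
This is the step of \cite{SY} in the limit of infinitely many sub-steps.

\textit{b) Linear step:} The result is multiplied by $\mD=e^{\eps\mA}$, where
\[
\mA=\mathrm F^{-1}\diag\bigl(\zeta_q-j\beta\min\{q,n-q\}^2\bigr)_{q=0}^{n-1}\mathrm F.
\]
Here $\mathrm F$ is the discrete Fourier transform, $\beta$ is a nonzero multiple of the dispersion coefficient $\beta_2$, and $\zeta_q=-\alpha_q\mathcal L/2$, with $\alpha_q$ the loss at frequency $q$. Put $\zeta=\frac1n\sum_q\zeta_q=\Re\mA_{\ell\ell}$. The fiber is \emph{lossless} if all $\zeta_q$ vanish. In that case $\mA$ is $j$ times a real symmetric matrix, and its off-diagonal entries are all nonzero when $\beta_2\ne0$ (Appendix~\ref{app:A}).

Equivalently, the signal is a right-continuous process $V(z)$, $0\le z\le1$, which solves
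\begin{equation}\label{eq:sde}
\der V_\ell=j\gamma|V_\ell|^2V_\ell\,\der z+\der W_\ell
\end{equation}
between the grid points $k\eps$, and jumps by $V(k\eps)=\mD V(k\eps-)$. The input is $X=V(0)$, the output is $Y=V(1)$, and
\[
\mathcal C(P,K)=\frac1{n\log2}\sup\bigl\{I(X;Y):\E\norm X^2\le nP\bigr\}.
\]

\subsection{Limitations of the model}

The dimension $n$ is fixed, and our error terms are not uniform in $n$. The results concern the discrete-time model. They make no claim about the waveform channel, in which the spectrum may broaden.

\section{The Capacity at High SNR}\label{sec:main}

As in \cite{SY}, let $a=\zeta e^{2\zeta}/(e^{2\zeta}-1)$, with $a=1/2$ if $\zeta=0$.

\begin{theorem}\label{th:1}
Let $\gamma\ne0$. Suppose either that the fiber is lossless and $\delta<2$, or that the loss is arbitrary and $\delta<1$. Then
\[
\lim_{\snr\to\infty}\ \sup_{K\ge\snr^{1/\delta}}\Bigl|\mathcal C(\snr,K)-\tfrac12\log_2(a\,\snr)\Bigr|=0.
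\]
Independent half-Gaussian amplitudes with direct detection attain this rate.
\end{theorem}

The statement is uniform in $K$. Hence the upper and lower limits of $\mathcal C(\snr,K)$ as $K\to\infty$ are both $\frac12\log_2(a\,\snr)+o(1)$. This is the capacity of the continuous-space model.

\begin{theorem}\label{th:2}
Let the fiber be lossless, with $n\ge2$, $\gamma\ne0$ and $\beta_2\ne0$. For every $\delta>0$,
\[
\lim_{\snr\to\infty}\frac{\mathcal C\bigl(\snr,\lceil\snr^{1/\delta}\rceil\bigr)}{\log_2\snr}=\Pi(\delta)=
\begin{cases}
\dfrac12,&0<\delta\le2,\\[6pt]
\dfrac1\delta,&2\le\delta\le n+1,\\[6pt]
\dfrac{\delta+n-1}{2n\delta},&\delta\ge n+1.
\end{cases}
\]
\end{theorem}

On the middle branch, the optimal pre-log is reached by lowering the power to about $K^2$. On the last branch the full power is used: the total energy carries about $\frac12\log P$ nats, and each of the other $n-1$ intensities carries about $\frac12\log K$. As $\delta\to\infty$, $\Pi(\delta)$ tends to the value $1/(2n)$ of \cite{Y16}.

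\begin{remark}
The following heuristic explains the threshold $\delta=2$ and is not used in the proofs. A linear step changes an intensity by about $P/K$, and so changes the next nonlinear phase by about $P/K^2$. The latter plays the role of the kick strength in the standard map \cite{chirikov}.
\end{remark}

\section{Proof of Theorems~\ref{th:1} and \ref{th:2}}\label{sec:outline}

\subsection{Smoothness of the conditional law}

Condition on $X=x$. For the converses we start from $V(0)=x+Z_0$, where $Z_0$ is independent and has a smooth density supported in a ball of radius at most $1/P$. No bound below depends on this density. We may shrink the radius to zero at the end, because $Y$ is continuous in $V(0)$ and mutual information is lower semicontinuous under weak convergence. The density $f_z$ of $V(z)$ is then a Schwartz function, as formula \eqref{eq:back} below shows. Define
\[
S(z)=\nabla\log f_z(V(z)),\qquad b_k^2=K\int_{(k-1)\eps}^{k\eps}\E\norm{S(z)}^2\der z.
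\]
For a reference point $t$, the signal in the \emph{rotating frame} is
\[
\tilde V_\ell(z)=V_\ell(z)\exp\Bigl(j\gamma\int_z^t|V_\ell|^2\Bigr).
\]

\begin{lemma}\label{lem:basic}
There is a standard Wiener process $\tilde W$ such that the following hold.
\begin{enumerate}
\item[i.] $\sup_z\norm{V(z)}\le C(\norm{V(0)}+\sup_z\norm{\tilde W(z)})$. On an interval of length $\tau\ge\eps$, the oscillation of $\tilde V$ is at most $C$ times that of $\tilde W$, plus $C\tau\sup_z\norm{V(z)}$. The last term is absent within a nonlinear step.
\item[ii.] $f_z\le C$ for $z\ge1/2$.
\item[iii.] The $k$th nonlinear step increases $h(V)$ by $\eps b_k^2/4$. If $\norm x\le R$, then $\eps\sum_{k\ge K/2+1}b_k^2=O(\log P)$.
\end{enumerate}
\end{lemma}

Let $\lambda(z)=e^{\zeta\eps\lfloor z/\eps\rfloor}$, which equals $1$ in the lossless case. Let $\rho(z)$ and $\theta(z)$ be the vectors of moduli and phases of $V(z)/\lambda(z)$. Let $p_k(\rho,\theta)$ be their joint density at $z=k\eps-$. The next lemma underlies both converses, and it holds for resonant inputs as well.

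\begin{lemma}\label{lem:smooth}
Let $\norm x\le R$ and $\norm x+\log P\le r=O(R)$. Put $w(u)=\max\{1,\sqrt{r/u}\}$. All but $K(\log P)^{-4}$ of the integers $k\in[3K/4,K]$ satisfy $b_k\lesssim1$ and, for every $\ell$,
\begin{align}
\norm{S(k\eps-)}_{L^{3/2}}+\norm{\nabla_\rho p_k}_1&\lesssim1+r\eps^{3/2},\label{eq:grad}\\
\E\,\frac{|\partial_{\theta_\ell}\log p_k|}{K/\rho_\ell+\sqrt\eps}&\lesssim1,\label{eq:ang1}\\
\E\,\frac{|\partial_{\theta_\ell}\log p_k|}{w(\rho_\ell)}&\lesssim1\qquad\text{if }r\le K.\label{eq:ang2}
\end{align}
\end{lemma}

We call such $k$ \emph{regular}.

\subsection{The duality bound}

Let $\mathcal K$ be the set of integers in $[K-K/\log P,\,K-1]$. By data processing and the duality bound \cite{LM}, every probability density $q(\rho,\theta)$ satisfies
\begin{equation}\label{eq:dual}
I(X;Y)\le\E\Bigl[\frac1{|\mathcal K|}\sum_{k\in\mathcal K}\KL(p_k\|q)\Bigr],
\end{equation}
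where $p_k$ depends on $X$. Let $q_\infty$ be the density proportional to $\prod_\ell(1+\rho_\ell^{-1/2})e^{-\rho_\ell/P}$. We always choose $q\ge q_\infty/\log P$. Since $p_k\le C\prod_\ell\rho_\ell$ by Lemma~\ref{lem:basic}, we have pointwise
\begin{equation}\label{eq:crude}
\log(p_k/q)\le C\bigl(\log P+\norm\rho/P\bigr).
\end{equation}
Thus, when $\norm x\le R$, an event of negligible probability adds $o(1)$ to an upper bound on $\KL(p_k\|q)$. Likewise, any $O(K(\log P)^{-4})$ indices add $o(1)$ to the average in \eqref{eq:dual}.

\subsection{Capacity with many segments}

Assume the hypotheses of Theorem~\ref{th:1}, and define a width $d$ and an order $s$ as follows.
\begin{itemize}
\item In the lossless case, $d=P^{c_0}$ with $c_0=\min\{\frac13,\frac12(\frac1\delta-\frac12)\}$, and $s$ is the least integer with $d^{2s}\ge P$.
\item Otherwise, $d=P^{1/3}$ and $s=1$.
\end{itemize}
In both cases $\eps Rd$ is negligible and $Rd^{-2s}\lesssim d^{-1/2}$. Take $r=C_0R$, with $C_0$ so large that $\sup_z\norm{\rho(z)}\le r$ is overwhelming when $\norm x\le R$. Note that $r\le K$.

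The \emph{resonant set} $\Res$ consists of all $u\in[0,\infty)^n$ such that either $\min_\ell u_\ell\le Rd^{-1/16}$, or
\[
\Bigl|\sin\Bigl(\frac{\gamma\eps}2\sum_\ell m_\ell u_\ell^2\Bigr)\Bigr|\le\eps Rd\quad\text{for some }m\in\mathbb Z^n\text{ with }0<\sum_\ell|m_\ell|\le2s^2.
\]
An input with $\norm x\le R$ is \emph{resonant} if $\dist(|x|,\Res)<2d$, and \emph{non-resonant} otherwise. Let $\mathcal B=\{u\in[0,r]^n:\dist(u,\Res)\le3d\}$.

\begin{lemma}\label{lem:measure}
Let $u_1,\dots,u_n$ be i.i.d., either half-Gaussian with second moment $P$, or with density proportional to $w$ on $[0,r]$. Then $\Pr(u\in\mathcal B)$ is negligible.
\end{lemma}

Away from $\Res$, dispersion has almost no effect on the amplitudes. Put $B_\ell(z)=\int_0^z\lambda^{-1}\Re(e^{-j\theta_\ell}\der W_\ell)$. By L\'evy's characterization, these are independent Gaussian martingales with variance $\frac12\int_0^z\lambda^{-2}$. For $z\to1$ this variance tends to $\nu/2$, where $\nu=\int_0^1e^{-2\zeta z}\der z=1/(2a)$.

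\begin{lemma}\label{lem:adiabatic}
Start the process at a grid point $z_0$ with $\norm{\rho(z_0)}\le r$ and $\dist(\rho(z_0),\Res)\ge d$. On an overwhelming event,
\[
\rho(z)=\rho(z_0)+B(z)-B(z_0)+\tilde O(d^{-1/2})\qquad\text{for all }z\in[z_0,1].
\]
\end{lemma}

Let $p_k^*$ be the density of $(|x|+B(k\eps),\Theta)$, where $\Theta$ is independent and uniform on the torus. Let $k_0=\lceil d^{1/4}/(R\eps)\rceil$.

\begin{lemma}\label{lem:good}
If $x$ is non-resonant, $k\in\mathcal K$, and $k$ and $k-k_0$ are regular, then $\norm{p_k-p_k^*}_1$ is negligible.
\end{lemma}

Let $q_{\mathcal B}$ be the density proportional to $1_{\mathcal B}(\rho)\prod_\ell w(\rho_\ell)$.

\begin{lemma}\label{lem:bad}
If $x$ is resonant, $k$ is regular and $q\ge(q_{\mathcal B}+q_\infty)/\log P$, then $\KL(p_k\|q)\le(\frac n2-c)\log P$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Put $\alpha=1/\log P$.

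\emph{Achievability.} Let $X$ have i.i.d.\ half-Gaussian entries with second moment $P$, and let $p_X$ be its density. Let $Q(\cdot|Y)$ be the mixture of $\mathcal N(\rho(1),\frac\nu2\mathrm I_n)$ and $p_X$ with weights $1-\alpha$ and $\alpha$. Then
\[
I(X;Y)\ge\E\log\frac{Q(X|Y)}{p_X(X)}.
\]
The logarithm is always at least $\log\alpha$. By Lemmas~\ref{lem:measure} and \ref{lem:adiabatic}, $\rho(1)-X=B(1)+\tilde O(d^{-1/2})$ outside an event of negligible probability. Both $\log p_X(X)$ and $\norm{B(1)}^2$ have second moments $\tilde O(1)$, so discarding that event costs $o(1)$. Hence
\[
I(X;Y)\ge\frac n2\log\frac{\pi eP}2-\frac n2\log(\pi e\nu)-o(1)=\frac n2\log(aP)-o(1).
\]

\emph{Converse.} Let $q_0$ be the law with these half-Gaussian amplitudes and independent uniform phases. Take $q=(1-2\alpha)q_0+\alpha q_{\mathcal B}+\alpha q_\infty$. By \eqref{eq:dual} it suffices to show that, uniformly in $x$,
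\begin{equation}\label{eq:target}
\frac1{|\mathcal K|}\sum_{k\in\mathcal K}\KL(p_k\|q)\le\frac n2\log(aP)+\frac{\norm x^2-nP}{2P}+o(1).
\end{equation}
For $\norm x>R$, \eqref{eq:crude} bounds the left side by $C(\log P+\norm x/P)\le\norm x^2/(2P)$, which is enough. For resonant $x$, \eqref{eq:target} follows from Lemma~\ref{lem:bad}.

Let $x$ be non-resonant, let $k$ be as in Lemma~\ref{lem:good}, and let $\eta=P^{-c}$ bound $\norm{p_k-p_k^*}_1$. The set where $p_k>(1+\sqrt\eta)p_k^*$ has $p_k$-probability $O(\sqrt\eta)$. The set where $\norm{\rho-|x|}>\log P$ also has negligible probability. On these two sets we use \eqref{eq:crude}. Elsewhere,
\[
\log(p_k/q)\le\log(p_k^*/q_0)+o(1),\qquad|\log(p_k^*/q_0)|\lesssim1.
\]
We may therefore compute the expectation under $p_k^*$, at a cost of $o(1)$. This gives
\[
\KL(p_k\|q)\le-\frac n2\log(\pi e\nu)+\frac n2\log\frac{\pi P}2+\frac{\norm x^2}{2P}+o(1),
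\]
which is the right side of \eqref{eq:target}.
\end{proof}

\subsection{Pre-log with few segments}

Assume now the hypotheses of Theorem~\ref{th:2}, with $K=\lceil P^{1/\delta}\rceil$. Put
\[
N=\max\bigl\{K^n,\ \sqrt P\,K^{(n-1)/2}\bigr\}.
\]

\begin{lemma}\label{lem:count}
Let $\delta\ge2$, let $\kappa>0$ be sufficiently small, and let $\norm x\le R$. Suppose that $k$ and $k+1$ are regular for $r=2(\norm x+\log P)$. Then, with $p_k$-probability $1-O(P^{-c_\kappa})$ for some $c_\kappa>0$,
\[
\rho\in[1/P,P]^n\qquad\text{and}\qquad p_k(\rho,\theta)\prod_\ell\rho_\ell\le P^{C\kappa}N,
\]
where $C$ does not depend on $\kappa$.
\end{lemma}

\begin{lemma}\label{lem:ach}
If $\delta>3$, there is an admissible input with $I(X;Y)\ge\frac12\log P+\frac{n-1}2\log K-O(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:2}]
For $\delta<2$ apply Theorem~\ref{th:1}. Let $\delta\ge2$, so that $\log N/(n\log P)\to\Pi(\delta)$.

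In \eqref{eq:dual}, let $q$ be the equal mixture of $q_\infty$ and the density proportional to $\prod_\ell\rho_\ell^{-1}$ on $[1/P,P]^n$. Inputs with $\norm X>R$ have probability at most $n/\log^2P$, and contribute $o(1)$ by \eqref{eq:crude}. Lemma~\ref{lem:count} then gives $I(X;Y)\le\log N+C\kappa\log P+O(\log\log P)$. Letting $\kappa\to0$ proves the converse.

For achievability, fix $\delta'<2$ and transmit at power $K^{\delta'}\le P$. Theorem~\ref{th:1} gives the pre-log $\delta'/(2\delta)$, which tends to $1/\delta$ as $\delta'\to2$. For $\delta>n+1\ge3$, use Lemma~\ref{lem:ach}.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:basic}}

\emph{Part i.} For $t=0$, the process $\tilde V$ is the sum of $V(0)$, a standard Wiener process $\tilde W$, and jumps of norm at most $C\eps\norm V$. Since $\norm{\tilde V}=\norm V$, Gronwall's inequality gives the claims. Changing $t$ multiplies each coordinate of $\tilde V$ by a phase that does not depend on $z$.

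\emph{Part ii.} The nonlinear step is the limit in law, as $M\to\infty$, of $M$ alternations of a Gaussian convolution and the volume-preserving map $v_\ell\mapsto v_\ell e^{j\gamma\eps|v_\ell|^2/M}$. The matrix $\mD$ is $e^{\zeta\eps}$ times a volume-preserving map.

Say that a law has \emph{level} $\sigma$ if it gives each set at most the mass that $\mathcal N_{\mathbb C}(0,\sigma\mathrm I_n)$ gives the centered ball of equal volume. Volume-preserving maps keep the level, and a scalar factor multiplies it by its square. A Gaussian convolution adds its variance to the level. This follows from Riesz's inequality \cite[Thm.~3.7]{LL}, by which $\iint f(u)g(u-v)h(v)$ does not decrease when $f,g,h\ge0$ are replaced by their symmetric decreasing rearrangements. So the approximations of $V(z)$ have level $cz$. The bound passes to the limit on open sets, and $f_z\le(\pi cz)^{-n}$.

\emph{Part iii.} The drift in \eqref{eq:sde} is divergence-free and the diffusion part of the generator is $\frac14\Delta$. De Bruijn's identity therefore gives $\frac{\der}{\der z}h(V(z))=\frac14\E\norm{S(z)}^2$. Each linear step adds $2n\zeta\eps$ to the entropy. Finally, $h(V(z))\ge-C$ for $z\ge1/2$ by Part~ii, and $h(V(1))\le C\log P$ by Part~i.

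\subsection{Proof of Lemma~\ref{lem:smooth}}

\emph{A transport identity.} Lebesgue measure is invariant under \eqref{eq:sde}, and the time reversal with respect to it is the same equation with $-\gamma$ in place of $\gamma$. This is immediate for the alternating approximations above, and it passes to the limit. So for $z'<z$ in one nonlinear step,
\begin{equation}\label{eq:back}
f_z(y)=\E f_{z'}(G(y)),\qquad G_\ell(y)=\bigl(y_\ell+W_\ell(z-z')\bigr)e^{-j\gamma\int_0^{z-z'}|y_\ell+W_\ell|^2}.
\end{equation}
Moreover, given $V(z)=y$, the reversed path in the frame with reference point $z$ has the law of $y+W$, reweighted by $f_{z'}(G(y))/f_z(y)$.

Fix $\ell$ and the reference point $t=k\eps-$. Let $\tilde S_\ell$ be $S_\ell$ multiplied by the same phase as $\tilde V_\ell$. For $\xi\in\mathbb C$ and $\psi\in\mathbb R$, put
\[
M_z(\xi,\psi)=\Re\bigl[\tilde S_\ell(z)^*\bigl(\xi+j\psi\tilde V_\ell(z)\bigr)\bigr].
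\]
This is the derivative of $\log f_z$ along a translation plus a rotation of coordinate $\ell$. In particular, $M_t(0,1)=\partial_{\theta_\ell}\log p_k$. Let $\mathcal F_z$ be generated by the path from $z$ onward. For $\mathcal F_z$-measurable $\xi$ and $\psi$,
\begin{equation}\label{eq:transport}
M_z(\xi,\psi)=\E\Bigl[M_{z'}\Bigl(\xi,\ \psi-2\gamma\int_{z'}^z\Re(\xi^*\tilde V_\ell)\Bigr)\Bigm|\mathcal F_z\Bigr].
\end{equation}
For a translation, \eqref{eq:transport} follows by differentiating \eqref{eq:back} under the expectation. For a rotation, it follows because rotating $y_\ell$ rotates $G_\ell(y)$ in law. Linearity and the Markov property give the general case.

Choose $z_1$ in the last third and $z_2$ in the first third of the $k$th step, with $\E\norm{S(z_i)}^2\le3b_k^2$. Let $\omega$ be the oscillation of $\tilde V_\ell$ in this step. It is $O(\sqrt\eps)$ in every $L^p$.

\emph{The gradient.} Choose $|\xi|=1$ with $M_t(\xi,0)=|S_\ell(t)|$. Put $\xi'=-\xi(t-z_1)/(z_1-z_2)$, so that $|\xi'|\le1$. Applying \eqref{eq:transport} twice,
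\[
|S_\ell(t)|=\E\bigl[M_{z_1}(\xi-\xi',0)+M_{z_2}(\xi',\psi)\bigm|\mathcal F_t\bigr],\qquad
\psi=-2\gamma\int_{z_1}^t\Re(\xi^*\tilde V_\ell)-2\gamma\int_{z_2}^{z_1}\Re(\xi'^*\tilde V_\ell).
\]
The two integrals cancel when $\tilde V_\ell$ is constant, so $|\psi|\le C\eps\omega$. H\"older's inequality with exponents $2$ and $6$ gives
\begin{equation}\label{eq:gradb}
\norm{S(t)}_{L^{3/2}}\le Cb_k(1+r\eps^{3/2}).
\end{equation}
Along a ray, $\int_0^\infty f\,\der u\le\int_0^\infty u|f'|\,\der u$. Hence the polar Jacobian costs only a constant factor, and $\norm{\nabla_\rho p_k}_1\le C\,\E\norm{S(t)}$.

\emph{The phase, from one segment.} Put $u=|V_\ell(t)|\asymp\rho_\ell$ and $\xi=\tilde V_\ell(t)/(2\gamma(z_1-z_2)u^2)$, so that $|\xi|\le CK/u$. By \eqref{eq:transport},
\[
M_t(0,1)=\E\bigl[M_{z_2}(\xi,\psi)-M_{z_1}(\xi,0)\bigm|\mathcal F_t\bigr],\qquad\psi=1-2\gamma\int_{z_2}^{z_1}\Re(\xi^*\tilde V_\ell).
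\]
Here $|\psi|\le\omega/u$, so $|\psi V_\ell(z_2)|\le\omega+\omega^2/u$. Divide by $K/\rho_\ell+\sqrt\eps$ and apply the Cauchy--Schwarz inequality. The left side of \eqref{eq:ang1} is then at most $Cb_k$.

\emph{The phase, from several segments.} Let $r\le K$. If $u\le r^{1/3}$, then $|M_t(0,1)|\le u\norm{S(t)}\le w(u)\norm{S(t)}$. Cover the remaining values by the $O(\log P)$ events $\{u\ge r\}$ and $\{\mu\le u<2\mu\}$, where $\mu=r/2,r/4,\ldots\ge r^{1/3}/2$. For the first event put $\mu=r$.

Fix one event. Choose a multiple $\tau=m\eps$ of $\eps$ with $\tau\asymp(r\mu)^{-1/2}$, which is possible since $r\le K$. The oscillation $\omega'$ of $\tilde V_\ell$ on $[t-\tau,t]$ is, in every $L^p$,
\[
O(\sqrt\tau+r\tau)=O\bigl(\sqrt{r/\mu}\bigr)=O(\mu).
\]
Put $\xi=\tilde V_\ell(t)/(2\gamma\tau u^2)$, so that $|\xi|=O(\sqrt{r/\mu})$. Write $M_t(0,1)=M_t(\xi,1)-M_t(\xi,0)$, and transport the first term backward through $m$ segments. Along the way $|\psi|\le1+\omega'/\mu$. At the end $|\psi|\le\omega'/u$, and so $|\psi V_\ell|\le\omega'+\omega'^2/\mu$.

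At a grid point $z$, the derivative of $\log f_z$ along a vector equals that of $\log f_{z-}$ along its image under $\mD^{-1}=\mathrm I_n+O(\eps)$. Therefore
\[
|M_z(\xi,\psi)-M_{z-}(\xi,\psi)|\le C\eps\bigl(|\xi|+|\psi|\norm{V(z)}\bigr)\norm{S(z-)}.
\]
Now use \eqref{eq:gradb} and H\"older's inequality with exponents $3/2$ and $3$. The expectation of $|M_t(0,1)|$ over the event is at most
\[
C\sqrt{r/\mu}\,(b_k+b_{k-m})+C\eps r\sum_{i=1}^mb_{k-i}\le C\sqrt{r/\mu}\Bigl(b_k+b_{k-m}+\frac1m\sum_{i=1}^mb_{k-i}\Bigr).
\]

\emph{Conclusion.} All windows have length $o(1)$. By Lemma~\ref{lem:basic}, each combination of the $b_{k-i}$ found above has average $\tilde O(1)$ over $k\in[3K/4,K]$. Markov's inequality completes the proof.

\subsection{Proof of Lemma~\ref{lem:measure}}

For both laws, $\Pr(u_\ell\le2Rd^{-1/16})$ is negligible. Any other point of $\mathcal B$ has $|\sin(\frac{\gamma\eps}2\sum m_\ell u_\ell^2)|\le C\eps Rd$ for one of finitely many $m$. Fix $\ell$ with $m_\ell\ne0$, and condition on the other coordinates. Then $u_\ell^2$ must lie in a periodic family of intervals of length $O(Rd)$ and period $\asymp K$. For both laws, $u_\ell^2$ has a non-increasing density. So the probability is at most $2\Pr(u_\ell^2\le CRd)+C\eps Rd$, which is negligible.

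\subsection{Proof of Lemma~\ref{lem:adiabatic}}

We correct each amplitude to a function that the noiseless model almost conserves. Let $\Omega$ be the set of vectors $\lambda u$ with $\norm{u-\rho(z_0)}_\infty<d$ and $e^{-|\zeta|}\le\lambda\le e^{|\zeta|}$. Write $(\varrho,\theta)$ for the polar coordinates of $v\in\mathbb C^n$. For $\varrho\in\Omega$ and $0<\sum|m_\ell|\le2s^2$,
\begin{equation}\label{eq:divisor}
cd\le\varrho_\ell\le CR,\qquad\Bigl|\sin\Bigl(\frac{\gamma\eps}2\sum_\ell m_\ell\varrho_\ell^2\Bigr)\Bigr|\ge c\,\eps Rd.
\end{equation}
In the lossy case the argument of the sine is $o(1)$, because $\delta<1$. The factor $\lambda$ therefore changes only the constant.

\emph{Function classes.} Let $\mathcal O(b)$ consist of the trigonometric polynomials in $\theta$, of bounded degree, whose coefficients have $i$th derivatives $O(bd^{-i})$ on $\Omega$ for every $i\ge0$. The degree of $e^{jm\cdot\theta}$ is $\sum|m_\ell|$. We use three facts.

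First, let $\mathcal A$ be differentiation along the vector field $\mA v$. Its radial coefficients are combinations of $\varrho_ie^{\pm j(\theta_i-\theta_\ell)}$, and its angular coefficients are combinations of $(\varrho_i/\varrho_\ell)e^{\pm j(\theta_i-\theta_\ell)}$. So $\mathcal A-\zeta$ maps $\mathcal O(b)$ to $\mathcal O(bR/d)$ and raises the degree by at most $2$. Also, $(\mathcal A-\zeta)\varrho_\ell$ lies in $\mathcal O(R)$ and has zero mean in $\theta$.

Second, let $\mathsf N_t$ be the map $\theta_i\mapsto\theta_i+\gamma t\varrho_i^2$. For $|t|\le\eps$, composition with $\mathsf N_t$ preserves $\mathcal O(b)$, since $\eps R\le1/d$.

Third, $\mathcal T_0\phi=\phi\circ\mathsf N_{\eps/2}-\phi\circ\mathsf N_{-\eps/2}$ multiplies the $m$th Fourier coefficient by $2j\sin(\frac{\gamma\eps}2\sum m_i\varrho_i^2)$. By \eqref{eq:divisor}, $\mathcal T_0^{-1}$ maps the zero-mean elements of $\mathcal O(b)$ of degree at most $2s^2$ to $\mathcal O(b/(\eps Rd))$.

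\emph{The corrected amplitude.} Define
\[
\mathcal T\phi=e^{-\zeta\eps/2}\phi\circ\mathsf N_{\eps/2}\circ e^{\eps\mA/2}-e^{\zeta\eps/2}\phi\circ\mathsf N_{-\eps/2}\circ e^{-\eps\mA/2}.
\]
The linear flows act here as $\exp(\pm\frac\eps2(\mathcal A-\zeta))$. Replace these by their Taylor polynomials of degree $s$, and call the result $\mathcal T_0+\mathcal T_1$. Then $\mathcal T_1$ maps $\mathcal O(b)$ to $\mathcal O(b\eps R/d)$ and raises the degree by at most $2s$. Put
\[
\phi_0=\varrho_\ell,\qquad\phi_{i+1}=-\mathcal T_0^{-1}\mathcal T_1\phi_i\quad(0\le i<s),\qquad\phi=\phi_0+\dots+\phi_s.
\]
We must check that each $\mathcal T_1\phi_i$ with $i<s$ has zero mean. In the lossy case $s=1$, and $\mathcal T_1\phi_0=\eps(\mathcal A-\zeta)\varrho_\ell$ does. In the lossless case $\mA$ is purely imaginary, so complex conjugation $\theta\mapsto-\theta$ reverses both flows. Hence $\mathcal T_1$ maps even functions of $\theta$ to odd ones, and $\mathcal T_0^{-1}$ maps odd functions to even ones. By induction each $\phi_i$ is even, and $\mathcal T_1\phi_i$ is odd.

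We have $\mathcal T_1\phi_0\in\mathcal O(\eps R)$, and hence $\phi_i\in\mathcal O(d^{1-2i})$ for $i\ge1$. Moreover $(\mathcal T_0+\mathcal T_1)\phi=\mathcal T_1\phi_s\in\mathcal O(\eps Rd^{-2s})$. The Taylor remainder is $O(\eps R(\eps R/d)^s)$. Therefore
\begin{equation}\label{eq:normal}
\phi-\varrho_\ell\in\mathcal O(1/d),\qquad\mathcal T\phi=O(\eps Rd^{-2s}),
\end{equation}
the second bound holding wherever the linear flow stays over $\Omega$.

\emph{Adding the noise.} Stop when $\norm{\rho(z)-\rho(z_0)}_\infty\ge d/2$. A linear step moves the amplitudes by $O(\eps R)=o(1)$, so \eqref{eq:normal} applies up to this time. For $z=k\eps+t$ with $0\le t<\eps$, put
\[
\Psi(z)=\lambda(z)^{-1}\phi\bigl(\mathsf N_{\eps/2-t}V(z)\bigr)=\rho_\ell(z)+O(1/d).
\]
The jump of $\Psi$ at a grid point is a bounded multiple of a value of $\mathcal T\phi$. So the jumps add up to $O(Rd^{-2s})\lesssim d^{-1/2}$.

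Between grid points, the nonlinear drift cancels in It\^o's formula. The gradient of $\phi\circ\mathsf N_{\eps/2-t}$ is $\nabla\varrho_\ell+O(d^{-2})$, and its Laplacian is $O(1/d)$. The continuous part of $\Psi$ is thus the increment of $B_\ell$, plus a drift $O(1/d)$, plus a martingale with quadratic variation $O(d^{-4})$. On an overwhelming event this martingale is at most $1/d$ and $\sup\norm B\le\log P$. On that event the process is never stopped, and the lemma follows.

\subsection{Proof of Lemma~\ref{lem:good}}

Put $\tau=k_0\eps\asymp d^{1/4}/R$. Let $(\rho,\theta)$ and $(\rho',\theta')$ be the coordinates at $k\eps-$ and $(k-k_0)\eps-$. Let $\tau'\asymp\tau$ be the integral of $\lambda^2$ between these points.

By Lemma~\ref{lem:adiabatic}, on an overwhelming event $\rho'=|x|+\tilde O(1)$, and $\rho(z)-\rho'\lesssim d^{-1/2}+\sqrt\tau\lesssim d^{-1/2}$ throughout the window. By Lemma~\ref{lem:basic}, $\tilde V_\ell$ moves by $\tilde O(d^{1/4})$, while its modulus is at least $cRd^{-1/16}$. So its phase moves by $O(d^{-1/4})$. Consequently, coordinatewise,
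\begin{equation}\label{eq:shear}
\rho=\rho'+\tilde O(d^{-1/2}),\qquad\theta=\theta'+\gamma\tau'\rho'^2+\tilde O(d^{-1/4})\pmod{2\pi}.
\end{equation}

Let $Z_\ell$ be independent of everything else and uniform on $[0,\pi/(|\gamma|\tau'|x_\ell|)]$. Then $Z_\ell=O(d^{-3/16})$. By \eqref{eq:grad} at $k-k_0$, replacing $(\rho',\theta')$ by $(\rho'+Z,\theta')$ changes its law by $\tilde O(d^{-3/16})$ in total variation. On the same overwhelming event,
\[
\gamma\tau'(\rho'_\ell+Z_\ell)^2=\gamma\tau'\rho_\ell'^2+2\gamma\tau'|x_\ell|Z_\ell+\tilde O(\tau).
\]
The terms $2\gamma\tau'|x_\ell|Z_\ell$ are uniform modulo $2\pi$ and independent of $(\rho',\theta')$. Also $\rho'=|x|+B(k\eps)+\tilde O(d^{-1/2})$. Combining these facts with \eqref{eq:shear} gives
\[
\int\varphi\,(p_k-p_k^*)\lesssim d^{-3/16}
\]
for every $1$-Lipschitz function $\varphi$ with $|\varphi|\le1$.

It remains to pass to total variation. By \eqref{eq:grad} and \eqref{eq:ang2}, $\norm{\nabla p_k}_1\lesssim d^{1/32}$. Indeed $w(\rho_\ell)=O(d^{1/32})$ on an overwhelming event, and on its complement we use $|\partial_{\theta_\ell}\log p_k|\le\norm V\norm S$ and H\"older's inequality. Mollifying both densities at scale $\sigma=d^{-1/10}$ yields
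\[
\norm{p_k-p_k^*}_1\lesssim\sigma d^{1/32}+d^{-3/16}/\sigma,
\]
which is negligible.

\subsection{Proof of Lemma~\ref{lem:bad}}

We first show that $\rho(z)\in\mathcal B$ for all $z$, on an overwhelming event. By Lemma~\ref{lem:basic}, on such an event $\norm{\rho(z)}\le r$, and $\rho$ moves by $\tilde O(1)$ in each segment. If $\dist(\rho,\Res)$ ever reaches $2d$ at a grid point, then at the first such point it is $2d+\tilde O(1)$. From there, Lemma~\ref{lem:adiabatic} and the strong Markov property keep it below $3d$.

Lemma~\ref{lem:cond}.i in the Appendix, the bounds \eqref{eq:grad} and \eqref{eq:ang2}, and Jensen's inequality give
\[
-h(\rho,\theta)\le\sum_\ell\E\log w(\rho_\ell)+O(\log\log P).
\]
Thus $\KL(p_k\|q)\le\E\log(\prod_\ell w(\rho_\ell)/q)+O(\log\log P)$. By Lemma~\ref{lem:measure}, $\int_{\mathcal B}\prod_\ell w\le r^nP^{-c}$. So on $\mathcal B$ the logarithm inside the expectation is at most $(\frac n2-c)\log P+O(\log\log P)$. Off $\mathcal B$ it is at most $C(\log P+\norm\rho/P)$, by comparison with $q_\infty$, and this contributes $o(1)$.

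\subsection{Proof of Lemma~\ref{lem:count}}

In this proof, negligible quantities may depend on $\kappa$. We write $F_1\preceq F_2$ if $F_1\le P^{C\kappa}F_2$ outside an event of negligible probability, with $C$ independent of $\kappa$. Marginal and conditional densities of $p_k$ are denoted by $p$.

\emph{Step 1: Reduction to the amplitudes.} By \eqref{eq:ang1}, Markov's inequality and Lemma~\ref{lem:cond}, $p(\theta|\rho)\preceq\prod_\ell\max\{1,K/\rho_\ell\}$. Also $\norm\rho\le r$ is overwhelming. So it suffices to prove that $\min_\ell\rho_\ell\ge1/P$ outside an event of negligible probability, and that
\begin{equation}\label{eq:count}
p(\rho)\prod_\ell\max\{\rho_\ell,K\}\preceq N.
\end{equation}
If $r\le KP^\kappa$, then \eqref{eq:grad} shows that each $\rho_\ell$ has density $\tilde O(1)$, and with Lemma~\ref{lem:cond} that $p(\rho)\preceq1$. Both claims follow.

Let $r>KP^\kappa$. Now $\norm\rho\ge r/4$ is overwhelming too. By a union bound over the index of the largest coordinate, we may work on the event
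\[
\mathcal E=\{\norm\rho\le r,\ \rho_1\ge c_1r\},\qquad c_1=1/(4\sqrt n).
\]
Since $\mD$ is unitary, $\norm{V(z)}$ is a Bessel process, with the law of $\norm{V(0)+W(z)}$. Its density is bounded for $z\ge1/2$. Replacing the variable $\rho_1$ by $\norm\rho$ and using Lemma~\ref{lem:cond}.ii, we get
\begin{equation}\label{eq:chain}
p(\rho)\preceq p\bigl(\rho_2\bigm|\norm\rho\bigr)\prod_{\ell\ge3}p(\rho_\ell|\Gamma_\ell),\qquad\Gamma_\ell=\bigl(\norm\rho,(\rho_i)_{i\ne1,\ell}\bigr).
\end{equation}
The same bound holds with $p(\rho_2|\Gamma_2)$ as the first factor.

\emph{Step 2: Phase rotations before and after a linear step.} Let $g$, $f$ and $g'$ be the densities of $V(k\eps-)$, $V(k\eps)$ and $V((k+1)\eps-)$. Let $\chi_0:[0,\infty)\to[0,1]$ be Lipschitz, zero on $[0,\frac12]$ and one on $[1,\infty)$. We use the cutoffs
\[
\chi(v)=\chi_0\Bigl(\frac{|v_1|}{c_1r}\Bigr)\qquad\text{or}\qquad\chi(v)=\chi_0\Bigl(\frac{|v_1|}{c_1r}\Bigr)\chi_0\Bigl(\frac{|v_\ell|}\mu\Bigr),\quad\ell\ne1,\ 1\le\mu\le r.
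\]
For the first one put $\mu=r$. Let $F=\chi g1_{\{\norm v\le r\}}$. The \emph{cost} of a unitary matrix $\mathrm Q$ is $\norm{F\circ\mathrm Q-F}_1$. The cost of a unit vector $u$ is the largest cost of $\mathrm R_u(\varphi)=\mathrm I_n+(e^{j\varphi}-1)uu^\dagger$ over all $\varphi$. We claim that, for each coordinate $i$ appearing in $\chi$,
\begin{equation}\label{eq:cost}
e_i\text{ and }\mD^{-1}e_i\text{ have cost}\lesssim\eta,\qquad\eta=\frac K\mu+\sqrt\eps+\frac{\eps r}\mu.
\end{equation}

For $e_i$ this follows by integrating \eqref{eq:ang1}. For $\mD^{-1}e_i$, note that $F\circ\mD^{-1}$ equals $\chi f1_{\{\norm v\le r\}}$ up to $O(\eps r/\mu)$ in $L^1$. So it suffices to bound $\norm{\chi(f\circ\mathrm R-f)}_1$ for $\mathrm R=\mathrm R_{e_i}(\varphi)$.

Let $T$ be the transition operator of the nonlinear step, so that $g'=Tf$, and let $T^*$ be that of the reversed step. The measure $\Lambda(\der v,\der y)=\der v\,T(v,\der y)$ has Lebesgue measure as both marginals. The relative entropy of $f(v)\Lambda$ with respect to $g'(y)\Lambda$ is $h(g')-h(f)=\eps b_{k+1}^2/4$. Taking marginals in $v$, Pinsker's inequality gives $\norm{f-T^*g'}_1\lesssim\sqrt\eps$.

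The operator $T^*$ commutes with $\mathrm R$. It moves the $i$th amplitude by more than $c\mu$ with probability $O(\eps)$. Hence \eqref{eq:ang1} at $k+1$ gives
\[
\norm{\chi\,T^*(g'\circ\mathrm R-g')}_1\le\int_{|y_i|\ge c\mu}|g'\circ\mathrm R-g'|+O(\eps)\lesssim K/\mu+\sqrt\eps.
\]
This proves \eqref{eq:cost}.

\emph{Step 3: Rotations that mix coordinates.} For orthonormal $u,b$ and $\xi\in\mathbb C$, let $\mathrm E_{u,b}(\xi)=\exp(\xi bu^\dagger-\xi^*ub^\dagger)$. We claim that
\begin{equation}\label{eq:mix}
\mathrm E_{e_1,b}(\xi)\text{ has cost}\lesssim\eta(1+K|\xi|)
\end{equation}
in two cases: for the first cutoff, with a unit vector $b\perp e_1$ such that $|b_i|\ge c$ for all $i\ne1$; and for the second cutoff, with $b=e_\ell$.

In the first case, apply Lemma~\ref{lem:lines} to $e_1$ and $\mD^{-1}e_1$. Their angle is $\asymp\eps$. The bound on $|b_i|$ holds because $\mA_{i1}\ne0$.

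In the second case, let $u=\mD^{-1}e_\ell$, and let $u_0$ be its normalized projection on $e_1^\perp$. The angle $\alpha$ between $u$ and $u_0$ is $\asymp\eps$, because $\mA_{1\ell}\ne0$. The vector $u'=\mathrm R_{e_1}(\pi)u$ has cost $\lesssim\eta$ and makes the angle $2\alpha$ with $u$, and $u_0$ is proportional to $u+u'$. We apply Lemma~\ref{lem:lines} three times.
\begin{itemize}
\item Applied to $(u,u')$, it shows that $u_0$ has cost $\lesssim\eta$.
\item Applied to $(u_0,u)$, it shows that $\mathrm E_{u_0,e_1}(\xi)$ has cost $\lesssim\eta(1+K|\xi|)$.
\item Applied to $(e_\ell,u_0)$, it gives a rotation $\mathrm Q$ of cost $\lesssim\eta$ that maps $e_\ell$ to a multiple of $u_0$. If the two vectors are parallel, take $\mathrm Q=\mathrm I_n$.
\end{itemize}
The rotation $\mathrm Q$ fixes $e_1$, since $e_\ell,u_0\perp e_1$. Conjugating $\mathrm E_{u_0,e_1}$ by $\mathrm Q$, and using $\mathrm E_{e_\ell,e_1}(\xi)=\mathrm E_{e_1,e_\ell}(-\xi^*)$, proves \eqref{eq:mix}.

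\emph{Step 4: From cost to density.} Suppose that $|b_\ell|\ge c$, that $t=o(1)$, and that $\mathrm E_{e_1,b}(\xi)$ has negligible cost for all $|\xi|\le t$. Let $\Gamma=\norm\rho$, or $\Gamma=\Gamma_\ell$ if $b=e_\ell$. These rotations preserve $\Gamma$. Let $F'$ be the average of the images of $F$ under them, with $\xi$ uniform in the disc. Then $\norm{F-F'}_1$ is negligible.

For $v$ in the support of $F$, the derivative of $\xi\mapsto(\mathrm E_{e_1,b}(\xi)v)_\ell$ is multiplication by $b_\ell v_1$, up to $O(tr)$. So this map is bi-Lipschitz with constants $\asymp r$. Its image has planar density $O((rt)^{-2})$ on a disc of radius $O(rt)$, and its modulus has density $O(1/(rt))$. Under $F'$, the pair $(\rho_\ell,\Gamma)$ therefore has density at most $Cp(\Gamma)/(rt)$.

It follows that the sets $\{p(\rho_\ell|\Gamma)>P^\kappa/(rt)\}$ and $\{\rho_\ell<P^{-\kappa}rt\}$ have $F'$-measure $O(P^{-\kappa})$, and so negligible $F$-measure. Thus, on the set where $F=g$ and outside an event of negligible probability,
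\begin{equation}\label{eq:dens}
p(\rho_\ell|\Gamma)\preceq\frac1{rt},\qquad\rho_\ell\ge P^{-\kappa}rt.
\end{equation}
We use \eqref{eq:dens} on $\mathcal E$ in three ways, for each $\ell\ne1$.

(A) Take the first cutoff and $t=P^{-\kappa}\min\{r/K^2,K^{-1/2}\}$. The cost in \eqref{eq:mix} is $\lesssim P^{-\kappa}$. With $\Delta=\max\{K^2/r,\sqrt K\}$ we obtain
\[
r\,p\bigl(\rho_\ell\bigm|\norm\rho\bigr)\preceq\Delta,\qquad\rho_\ell\ge P^{-2\kappa}r/\Delta\ge1/P.
\]

(B) Take the second cutoff, with $\mu=2^iP^\kappa\max\{K,r/K\}\le r$, $i\ge0$, and $t=P^{-\kappa}/(K\eta)$. The cost is again $\lesssim P^{-\kappa}$. On $\{\mu\le\rho_\ell<2\mu\}$ we obtain $\rho_\ell\,p(\rho_\ell|\Gamma_\ell)\preceq\mu K\eta/r\le3\Delta$. There are $O(\log P)$ values of $\mu$, so
\[
\rho_\ell\,p(\rho_\ell|\Gamma_\ell)\preceq\Delta\qquad\text{whenever }\rho_\ell\ge P^\kappa\max\{K,r/K\}.
\]

(C) Let $r\le K^{3/2}P^{4\kappa}$ and take the first cutoff. By \eqref{eq:grad}, $\mathrm E_{e_1,e_\ell}(\xi)$ has cost $\lesssim|\xi|rP^{4\kappa}$. Taking $t=P^{-5\kappa}/r$ gives $p(\rho_\ell|\Gamma_\ell)\preceq1$.

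\emph{Step 5: Counting.} Suppose first that $r>K^{3/2}P^{4\kappa}$, so that $\Delta=\sqrt K$. By (A), every $\rho_\ell$ with $\ell\ne1$ is in the range of (B). By \eqref{eq:chain}, the left side of \eqref{eq:count} is $\preceq rK^{(n-1)/2}\preceq N$.

Suppose next that $r\le K^{3/2}P^{4\kappa}$, so that $\Delta\preceq K^2/r$ and $r/K\le K$. Coordinate $1$ contributes at most $r$ to \eqref{eq:count}. Coordinate $2$ contributes $\preceq K^2/r$, by (A). Every other coordinate contributes $\preceq K$, by (B) if $\rho_\ell\ge P^\kappa K$ and by (C) otherwise. The product is $\preceq K^n\le N$.

\subsection{Proof of Lemma~\ref{lem:ach}}

Let the intensities $|X_\ell|^2$ be i.i.d.\ and uniform on $[P/2,P]$. Put $J_\ell(k)=|V_\ell(k\eps)|^2$, and let $k_*$ be the first $k$ with $J(k)\notin[P/4,2P]^n$.

Condition on $V(k\eps)=v$ with $k<k_*$, and let $U$ be given by \eqref{eq:step}. The nonlinear phase contains the Gaussian term $2\gamma\Re(v_\ell^*\int_0^\eps W_\ell)$, of variance $\frac23\gamma^2|v_\ell|^2\eps^3$. Its only other random term has mean modulus $O(\eps^2)$. Since $\delta>3$,
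\[
|\E U_\ell|\le\sqrt\eps+|v_\ell|\bigl(e^{-\gamma^2|v_\ell|^2\eps^3/3}+O(\eps^2)\bigr)=O(\sqrt\eps+\sqrt P\eps^2).
\]
The increment of the intensity is
\[
J_\ell(k+1)-J_\ell(k)=|U_\ell|^2-|v_\ell|^2+2\eps\sum_{i\ne\ell}\Re(\mA_{\ell i}U_\ell^*U_i)+O(\eps^2\norm U^2).
\]
The $U_i$ are conditionally independent. So the increment has conditional mean $O(P\eps^2)$ and conditional second moment $O(P^2\eps^2)$. The sum of the increments up to $\min\{k_*,K\}$ therefore has second moment $O(P^2/K)$, and $\Pr(k_*\le K)=O(1/K)$. By Lemma~\ref{lem:basic}.i, the event $\{k_*\le K\}$ also contributes $O(P^2/K)$ to the mean square error. Hence
\[
\E\bigl(|Y_\ell|^2-|X_\ell|^2\bigr)^2=O(P^2/K),\qquad\E\bigl(\norm Y^2-\norm X^2\bigr)^2=O(P),
\]
where the second bound holds because $\norm V$ is a Bessel process.

The vector $(\norm X^2,|X_2|^2,\dots,|X_n|^2)$ has entropy $n\log(P/2)$. By the Gaussian maximum-entropy bound, its entropy given $Y$ is at most $\frac12\log P+\frac{n-1}2\log(P^2/K)+O(1)$. Subtracting proves the lemma.

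\section{Conclusion}\label{sec:conc}

The continuous-space SSFM model has capacity $\frac12\log_2(a\,\snr)+o(1)$, so intensity modulation with direct detection is asymptotically optimal. In the lossless case this holds as soon as $K$ grows like a power of $\snr$ above $1/2$. For slower polynomial growth, Theorem~\ref{th:2} gives the exact pre-log.

Three questions are not settled here. For $\delta\ge2$ we determine the pre-log but not the lower-order terms. With loss and $\delta\ge1$, the decay of the signal sweeps the nonlinear phase increments through resonances. Lemma~\ref{lem:adiabatic} then does not apply, and we neither confirm nor improve the lossy bounds of \cite{SY} in that range. Finally, the behavior when $n$ grows with $\snr$ remains open.

\appendix[Mathematical Preliminaries]

\subsection{Entries of the Dispersion Matrix}\label{app:A}

The sequence $\min\{q,n-q\}^2$ is even modulo $n$, so its discrete Fourier transform $H_m$ is real and even. Its cyclic second difference is $2$, except that it equals $2-2n$ at $q=n/2$ for even $n$, and $2-n$ at $q=(n\pm1)/2$ for odd $n$. Hence, for $0<m<n$,
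\[
2\sin^2(\pi m/n)\,H_m=
\begin{cases}
n(-1)^m,&n\text{ even},\\
n(-1)^m\cos(\pi m/n),&n\text{ odd}.
\end{cases}
\]
In the lossless case $\mA_{\ell i}=-j\beta H_{\ell-i}/n$, which is nonzero for $\ell\ne i$ if $\beta\ne0$.

\subsection{Conditional Densities}

\begin{lemma}\label{lem:cond}
Let $\xi$ be a random vector with coordinates on lines or circles and with density $p$, and let $\xi_{-i}$ denote the coordinates other than $\xi_i$.
\begin{enumerate}
\item[i.] Suppose that $p$ is absolutely continuous in $\xi_i$, and put $T_i=\E[\,|\partial_i\log p|\mid\xi_{-i}]$. Then $p(\xi_i|\xi_{-i})\le1+T_i$. If this applies to every $i$, then $-h(\xi)\le\sum_i\E\log(1+T_i)$.
\item[ii.] If $\xi'$ is a subvector of $\xi_{-i}$, then $p(\xi_i|\xi')\le t\,p(\xi_i|\xi_{-i})$ with probability at least $1-1/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quantity $T_i$ is the total variation of the conditional density, whose infimum is at most $1/(2\pi)$. Together with $h(\xi)\ge\sum_ih(\xi_i|\xi_{-i})$, this gives Part~i. The ratio $p(\xi_i|\xi')/p(\xi_i|\xi_{-i})$ has mean at most one, which gives Part~ii.
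\end{proof}

\subsection{Rotations Generated by Two Lines}

Consider a nonnegative cost on unitary matrices that is subadditive under products and invariant under inversion. Define the cost of a unit vector, and the matrices $\mathrm R_u$ and $\mathrm E_{u,b}$, as in the proof of Lemma~\ref{lem:count}. The angle between unit vectors $u$ and $u'$ is $\arccos|u^\dagger u'|$.

\begin{lemma}\label{lem:lines}
Let $u$ and $u'$ have cost at most $\eta$ and angle $\alpha\in(0,\pi/4]$. Every unit vector in their span at angle at most $2\alpha$ from $u$ has cost at most $5\eta$. If $b\perp u$ is a unit vector in their span, then $\mathrm E_{u,b}(\xi)$ has cost at most $6\eta(1+|\xi|/\alpha)$.
\end{lemma}

\begin{proof}
We have $\mathrm R_{\mathrm Qu}(\varphi)=\mathrm Q\mathrm R_u(\varphi)\mathrm Q^{-1}$. So $\mathrm R_u(\psi)\mathrm R_{u'}(\varphi)u$ has cost at most $5\eta$ for all $\varphi$ and $\psi$. As $\varphi$ varies, the angle between $\mathrm R_{u'}(\varphi)u$ and $u$ takes every value in $[0,2\alpha]$. Varying $\psi$ then gives every line in the span at that angle from $u$. This proves the first claim.

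For $|\xi|\le4\alpha$, put $u''=\mathrm E_{u,b}(\xi/2)u$. Then $\mathrm E_{u,b}(\xi)=\mathrm R_{u''}(\pi)\mathrm R_u(\pi)$, which has cost at most $6\eta$. Taking powers gives the second claim.
\end{proof}

\end{document}
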